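\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{{\rm Br}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\wM}{\widetilde{M}}

\begin{document}

\title[Vanishing of a Brauer group]{An elementary computation of the Brauer
group of desingularized moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the moduli space of semistable vector bundles of given rank and
determinant on a smooth projective curve of genus at least two, over an
algebraically closed field of characteristic zero. Biswas, Hogadi and Holla
proved that its desingularizations have trivial Brauer group. We deduce this
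from Amitsur's theorem by restricting a Brauer class to two rational curves.
The proof needs no stacks, no strictly semistable bundles, and no knowledge
of the Picard group or the Brauer group of the stable locus.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero, a connected
smooth projective curve $C/k$ of genus $g\geq 2$, a line bundle $\sL$ on $C$
of degree $d$, and an integer $r\geq 2$. The semistable bundles of rank $r$
and determinant $\sL$ have a coarse moduli space $M=M_C(r,\sL)$. It is an
irreducible projective variety, in which the stable bundles form a dense
open subset. Put $n=\gcd(r,d)$.

If $n=1$, then $M$ is rational \cite[Theorem 1.2]{KS}. For $n>1$, a nonzero
Brauer class on a desingularization would prevent $M$ from being stably
rational. We give an elementary proof that no such class exists.

\begin{thm}[Biswas--Hogadi--Holla \cite{BHH}]\label{main}
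For every desingularization $\pi:\wM\to M$ we have $\Br(\wM)=0$.
\end{thm}

Here is the idea. A class $\beta\in\Br(\wM)$ is constant along rational
curves over any field, because $\wM$ is proper. We compare $\beta$ with the
obstruction $\alpha$ to defining a stable bundle over its field of moduli,
which is killed by $n$. A point where $\alpha$ vanishes is joined to a
$k$--point by a rational curve, so $\beta$ vanishes there too. By Amitsur's
theorem, $\beta$ is therefore a multiple of $\alpha$. We then write down a
rational curve over $k((x))$ on which $\alpha$ has order $n$. Since $\beta$
vanishes on this curve, it is zero.

The case $r=2$ of Theorem \ref{main} is due to Nitsure \cite{Ni}; see also
Balaji \cite{Ba}. The proof for all ranks in \cite{BHH}, recently carried
over to quiver moduli in \cite{BPT}, has two parts. First it quotes from
\cite{BBGN} that the Brauer group of the stable locus is cyclic of order
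$n$, generated by $\alpha$. That result rests on the Picard group
computations of \cite{DN}, a codimension estimate and purity (see \cite{BS}
for a detailed account). Then it detects ramification of $\alpha$ at a
strictly semistable point of the rigidified moduli stack, using a twisted
bundle on a gerbe and a curve in an atlas. The case $g=r=2$ is settled by
other theorems. The proof below quotes only textbook facts, treats all
cases alike, and works with bundles in an arbitrarily small open subset of
the stable locus.

From \cite{BHH} we keep the plan of testing $\beta$ at a point where
$\alpha$ is a cyclic class of order $n$. Our reduction to multiples of
$\alpha$ is a variant of the one in \cite{BBGN,BS}, with properness in place
of the codimension estimate and purity; for joining bundles by affine lines,
compare \cite{HY}. Lemma \ref{torsion} is standard (see
\cite[Section 2]{Ho}), and so is Serre's general position argument in Lemma
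\ref{lift} (see \cite[proof of Lemma 2.2]{KS}). Describing bundles as
modifications of the trivial bundle goes back to Weil and Tyurin. The
ingredient that appears to be new is Lemma \ref{cyclic}, which produces a
\emph{stable} test point from a totally ramified pencil on $C$.

\section{Stable bundles over extension fields}\label{se2}

All fields contain $k$, and ``stable'' means geometrically stable. We write
$\Br(X)=H^2_{\text{\'et}}(X,{\mathbb G}_m)$, and denote by
$\beta(z)\in\Br(K)$ the value of $\beta\in\Br(X)$ at $z\in X(K)$. These are
the facts about Brauer groups that we use.
\begin{enumerate}
\item[(B1)] For a smooth irreducible variety $X$, the map
$\Br(X)\to\Br(k(X))$ is injective \cite[\S 3.5]{CS}.

\item[(B2)] $\Br(\PP^1_K)=\Br(K)$ for every field $K$ \cite[\S 6.1]{CS}, and
$\Br(k)=\Br(k((x)))=0$ \cite[\S 6.2]{GS}.

\item[(B3)] (Amitsur) If $K'$ is the function field of a Severi--Brauer
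variety with class $a\in\Br(K)$, then $a$ generates the kernel of
$\Br(K)\to\Br(K')$ \cite[Theorem 5.4.1]{GS}.

\item[(B4)] If $F/K$ is finite Galois with group $G$, then
$H^2(G,F^*)\subset\Br(K)$. If $G=\langle\sigma\rangle$ has order $m$, then
$K^*/N_{F/K}F^*\cong H^2(G,F^*)$, where $b\in K^*$ corresponds to the
cocycle $(\sigma^i,\sigma^j)\mapsto b^{\lfloor (i+j)/m\rfloor}$,
$0\leq i,j<m$ \cite[Chapter 4]{GS}.
\end{enumerate}

Next we set up the objects that enter the proof.
\begin{enumerate}
\item Fix $p\in C(k)$ and an integer $m>r(2g-1)$ with $m\equiv -d\pmod r$.
Then $n=\gcd(r,m)$. Since ${\rm Pic}^0(C)$ is divisible, $\sL^{-1}(-mp)$ has
an $r$--th root. Tensoring all bundles by this root, we may assume that
$\sL=\sO_C(-mp)$.

\item Let $U\subset M$ be a dense open set of stable bundles over which
$\pi$ is an isomorphism. We regard $U$ also as an open subset of $\wM$. Its
generic point is denoted by $\eta$.

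\item A point $z\in U(K)$ is represented by a stable bundle $E$ on $C_F$ for
some finite Galois extension $F/K$, with group $G$. The conjugates of $E$
are isomorphic to $E$, so each $\sigma\in G$ lifts to a
$\sigma$--semilinear automorphism $\tau_\sigma$ of $E$. As
${\rm Aut}(E)=F^*$, we have
\begin{equation}\label{cocycle}
\tau_\sigma\tau_\rho=c(\sigma,\rho)\,\tau_{\sigma\rho}
\end{equation}
for a $2$--cocycle $c$ with values in $F^*$. Its class
$\alpha(z)\in\Br(K)$ is the usual descent obstruction. It is independent of
the choices and compatible with extension of $K$.

\item Take $z=\eta$ in (3). After shrinking $U$, the field $F$ spreads out
to a Galois \'etale cover $U'\to U$, and $E$ and the $\tau_\sigma$ spread
out over $C\times U'$. The cocycle $c$ then has values in $\sO(U')^*$ and
defines a class $\alpha\in\Br(U)$. Its value at any point $z$ is
$\alpha(z)$, as one sees by restricting these data to a point of $U'$ over
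$z$. From now on $U$ is fixed.

\item The divisors in $|mp|$ not containing $p$ form an affine space $H$.
Let $V\to H$ be the vector bundle whose fiber over $Z$ is
$H^0(\sO_Z)^{\oplus r}$. Its points are the pairs
$$
(Z,v),\qquad Z\in H,\quad v:\sO_C^{\oplus r}\to\sO_Z .
$$
Where $v$ is surjective, the kernels form a family of bundles of rank $r$
and determinant $\sO_C(-Z)\cong\sL$. Let $V_0\subset V$ be the open subset
where $v$ is surjective and $\ker v$ is a stable bundle belonging to $U$.
The family defines a morphism
$$
\varphi:V_0\to U,\qquad (Z,v)\mapsto[\ker v].
$$
\end{enumerate}

\begin{lem}\label{torsion}
For every $z\in U(K)$ we have $n\alpha(z)=0$.
\end{lem}

\begin{proof}
The $\tau_\sigma$ act semilinearly on the $F$--vector spaces $E_p$ and
$H^1(E)$. These have dimensions $r$ and $m+r(g-1)$, because $H^0(E)=0$.
Taking determinants in \eqref{cocycle} shows that $c^r$ and $c^{m+r(g-1)}$
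are coboundaries. Hence so is $c^n$.
\end{proof}

\begin{lem}\label{lift}
If $z\in U(K)$ and $\alpha(z)=0$, then $z\in\varphi(V_0(K))$. In particular,
$V_0(k)$ is nonempty.
\end{lem}

\begin{proof}
We can rescale the $\tau_\sigma$ so that $c=1$. By Galois descent, $z$ is
then represented by a bundle $E$ on $C_K$. Its dual is stable of slope
$m/r>2g-1$, hence globally generated. Since $K$ is infinite, we can choose a
general homomorphism
$$
u=(u_1,\dots,u_r):E\to\sO_{C_K}^{\oplus r}
$$
over $K$. It is an isomorphism at $p$. Moreover, $(u_1,\dots,u_{r-1})$ is
surjective on the whole curve, because failure at a given point is a
condition of codimension two. Thus $u$ is injective, and its cokernel is
generated by the last basis vector of $\sO_{C_K}^{\oplus r}$. The cokernel
is therefore $\sO_Z$ for an effective divisor $Z$ not containing $p$. As
$\sO(-Z)\cong\det E\cong\sO(-mp)$, we have $Z\in H(K)$.
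\end{proof}

\begin{lem}\label{cyclic}
Let $K=k((x))(y)$. There is a point $z\in U(K)$ such that $\alpha(z)$ has
order $n$.
\end{lem}

\begin{proof}
Put $F=k((t))(y)$, where $t^m=x$. The Galois group of $F/K$ is generated by
$\sigma:t\mapsto\zeta t$, with $\zeta$ a primitive $m$--th root of unity. We
will take $z=\varphi(Z,v)$ for a suitable $(Z,v)\in V_0(F)$.

We first choose $Z$. Let $Z_0\in H(k)$ lie in the image of $V_0$, and let
$f:C\to\PP^1$ be a function with divisor $mp-Z_0$. It has degree $m$, and
its fibers other than $mp$ form a line in $H$ through $Z_0$. Identify
$\widehat{\sO}_{C,p}$ with $k[[t]]$ so that $f=t^m$. This gives a point
$\xi\in C(F)$ with $f(\xi)=x$. Put $\xi_i=\sigma^i(\xi)$. A uniformizer
$at+\cdots$ of $\sO_{C,p}$ takes the value $a\zeta^it+\cdots$ at $\xi_i$, so
$\xi_0,\dots,\xi_{m-1}$ are distinct. Hence
$$
Z:=f^{-1}(x)=\xi_0+\dots+\xi_{m-1}\in H(F).
$$
The fiber $V_Z$ of $V$ over $Z$ consists of the tuples
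$v=(v_0,\dots,v_{m-1})$ of row vectors in $F^r$, and
\begin{equation}\label{ker}
\ker v=\{\,s\in\sO_{C_F}^{\oplus r}\ \mid\ v_i\,s(\xi_i)=0
\text{ for all } i\,\}.
\end{equation}
The image of $V_0$ in $H$ is open and contains $Z_0$, so it contains the
generic point of our line. Since $x$ is transcendental over $k$, the point
$Z$ lies over this generic point. Therefore $V_0$ meets $V_Z$ in a nonempty
open set.

We now choose $v$. Let $A\in{\rm GL}_r(K)$ be the direct sum of $r/n$
companion matrices of the polynomial $T^n-y$, so that $A^n=y$. For a row
vector $w\in F^r$, put
\begin{equation}\label{vi}
v_i=\sigma^i(w)\,A^{-i}.
\end{equation}
The map $F\otimes_KF\to F^m$, $a\otimes b\mapsto(\sigma^i(a)b)_i$, is
bijective. So, as $w$ varies, the tuples \eqref{vi} run through the
$K$--span of an $F$--basis of $V_Z$. This span is Zariski dense because $K$
is infinite. Thus we can choose $w$ with $(Z,v)\in V_0(F)$.

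Let $E=\ker v$. The $\sigma$--semilinear automorphism $\tau(s)=A\,\sigma(s)$
of $\sO_{C_F}^{\oplus r}$ satisfies
$$
v_{i+1}\,(\tau s)(\xi_{i+1})=\sigma\bigl(v_i\,s(\xi_i)\bigr).
$$
Since $\xi_m=\xi_0$ and $v_m=y^{-m/n}v_0$, it permutes the conditions in
\eqref{ker} cyclically, and so it preserves $E$. Hence $z=[E]\in U(F)$ is
fixed by $\sigma$, that is, $z\in U(K)$.

Finally, take $\tau_{\sigma^i}=\tau^i$ for $0\leq i<m$ in \eqref{cocycle}.
As $\tau^m=A^m=y^{m/n}$, the class $\alpha(z)$ corresponds under (B4) to
$y^{m/n}\in K^*/N_{F/K}F^*$. Every norm has $y$--adic valuation divisible by
$m$, and $y^m$ is a norm. So $\alpha(z)$ has order $n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\beta\in\Br(\wM)$. For any field $K$, a rational map
$h:\PP^1_K\dashrightarrow U$ extends to a morphism $\PP^1_K\to\wM$, since
$\wM$ is proper. By (B2),
\begin{equation}\label{const}
h^*\beta\ \text{ is the pullback of a class in }\Br(K).
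\end{equation}
We apply this to two curves, in Steps 1 and 3.

\medskip
\noindent\underline{Step 1}: \emph{If $z\in U(K)$ and $\alpha(z)=0$, then
$\beta(z)=0$.}

By Lemma \ref{lift}, we have $z=\varphi(q)$ for some $q\in V_0(K)$, and there
is a point $q_0\in V_0(k)$. Join their images in the affine space $H$ by an
affine-linear map $\A^1_K\to H$. The pullback of $V$ to $\A^1_K$ is a
trivial vector bundle, so this map lifts to a morphism $\A^1_K\to V$ sending
$0$ to $q_0$ and $1$ to $q$. Applying \eqref{const} to its composite with
$\varphi$, we find that $\beta(z)$ is the image in $\Br(K)$ of
$\beta(\varphi(q_0))\in\Br(k)=0$.

\medskip
\noindent\underline{Step 2}: \emph{There is an integer $\ell$ with
$\beta|_U=\ell\alpha$.}

Let $K$ be the function field of a Severi--Brauer variety over $k(U)$ with
class $\alpha(\eta)$, and let $z\in U(K)$ be the point induced by $\eta$.
Then $\alpha(z)=0$, so $\beta(z)=0$ by Step 1. By (B3),
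$\beta(\eta)=\ell\alpha(\eta)$ for some $\ell$. By (B1),
$\beta|_U=\ell\alpha$.

\medskip
\noindent\underline{Step 3}: \emph{The integer $\ell$ is divisible by $n$.}

The point $z$ of Lemma \ref{cyclic} is a rational map
$\PP^1_{k((x))}\dashrightarrow U$. By \eqref{const}, the class
$\ell\alpha(z)=\beta(z)$ comes from $\Br(k((x)))=0$. Since $\alpha(z)$ has
order $n$, we get $n\mid\ell$.

\medskip
Lemma \ref{torsion} now gives $\beta(\eta)=\ell\alpha(\eta)=0$, and so
$\beta=0$ by (B1). \qed

\begin{rmk}
Lemmas \ref{torsion} and \ref{cyclic}, with (B1), also show that
$\alpha(\eta)$ has order exactly $n$. This recovers the order computed in
\cite{BBGN}. In particular it recovers Ramanan's theorem \cite{Ra} that for
$n>1$ no nonempty open subset of the stable locus carries a Poincar\'e
bundle.
\end{rmk}

\end{document}
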